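# Projective Quantum Eigensolver with Repeated Generalized Operators: Provable Triples Accuracy from Two-Body Gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Triple excitations are often needed for accurate molecular energies, but including them in the projective quantum eigensolver (PQE) costs $O(n^6)$ gates for $n$ spin orbitals. The generalized PQE (GPQE) of Mondal *et al.* replaces them by two-body scattering operators, each used once, and is supported by numerical evidence. We show that on small-angle solutions every such ansatz has a worst-case energy error of fourth order in the interaction strength $\lambda$. We then construct a layered GPQE, with closed-form residual equations for repeated scatterers, that removes this error using $O(n^4\log(1/\lambda))$ one- and two-body gates. Below a coupling threshold independent of $n$, its iteration converges at a rate independent of $n$ to a state with energy error $O(n\lambda^6)$. This is the order reached with explicit triples. A noniterative correction lowers the error to $O(n\lambda^7)$. The fourth-order error decays exponentially with the number of layers, and we prove that no faster decay is possible for this type of circuit. Each contracted residual is obtained from two energy expectation values.

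## I. Introduction

Molecular ground-state energies are a principal target for quantum computers, and on present devices they are sought with hybrid algorithms. The variational quantum eigensolver [1] minimizes the energy of a parametrized state, often of the disentangled unitary coupled cluster (dUCC) form [2]. The projective quantum eigensolver (PQE) [3] instead drives projections of the Schrödinger equation to zero.

PQE pairs each parameter with an excited determinant. Passing from singles and doubles (dUCCSD) to triples (dUCCSDT) therefore raises the gate count from $O(n^4)$ to $O(n^6)$. Noniterative corrections [4,5] avoid this cost, but they leave the state unchanged and give up the variational bound. A triple rotation can be compiled into lower-rank gates [6], but this must be done for every triple. Two-body scattering operators, or *scatterers*, offer another route, since they create triples when they act on doubly excited determinants [7,8].

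Mondal, Patra, Halder and Maitra [9] brought scatterers into PQE by projecting onto internally contracted triples. On three small molecules their GPQE came close to dUCCSDT with far fewer gates. The method has no convergence or accuracy guarantee, and each of its residuals is a sum over many triples. It also requires every operator to appear once, the repeated case being left for future work. The rigorous analysis of PQE by Plazanet and Ayral [10] concerns ansätze built from excitation operators.

In this manuscript we develop a layered GPQE (LGPQE) in which scatterers are repeated, and we prove its convergence and accuracy at weak coupling. The comparison is as follows, with $L=O(\log(1/\lambda))$ layers and unrestricted operator pools.

| Method | Gates | Energies per iteration | Energy error |
|---|---|---|---|
| dUCCSDT-PQE | $O(n^6)$ | $O(n^6)$ | sixth order [11] |
| GPQE [9] | $O(n^4)$ | $O(n^6)$ | fourth order in the worst case (Theorem 2) |
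| LGPQE | $O(n^4L)$ | $O(n^4L)$ | $O(n\lambda^6)$, or $O(n\lambda^7)$ after correction (Theorem 1) |

Section II constructs the ansatz and its residual equations. Section III proves the two theorems and discusses the measurement cost, and Sec. IV concludes. All results are analytical.

## II. Theory

### A. A Short Account of PQE in the Quasi-Particle Picture

Let $\phi_0$ be a canonical Hartree–Fock determinant with real integrals and a nonzero orbital gap. Put $b_p=a_p$ for virtual orbitals and $b_p=a_p^\dagger$ for occupied ones, so that $b_p\phi_0=0$. A *monomial* is a normal-ordered product $b_A^\dagger b_B$ with an even number of factors, and its *support* is $A\cup B$.

For an array $z$ whose indices have nonempty supports, define

$$\|z\|_{\rm loc}=\max_p\sum_{i:\,p\in\operatorname{supp}i}|z_i|,\qquad\text{so that}\qquad \|z\|_2^2\le n\|z\|_{\rm loc}^2 .$$

The local norm of an operator is that of its coefficients on nonconstant monomials.

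Measure orbital energies from the middle of the gap, in units of half the gap. At fixed electron number, and up to a constant,

$$H=F+\lambda V,\qquad F=\sum_p\omega_pb_p^\dagger b_p,\qquad 1\le\omega_p\le\kappa,\qquad \|V\|_{\rm loc}\le1, \tag{1}$$

$$V=\sum_Iv_I(Y_I+Y_I^\dagger)+\sum_\alpha v_\alpha(Y_\alpha+Y_\alpha^\dagger)+V_0 .$$

Here $Y_I=b_I^\dagger$ with $|I|=4$ is a double excitation. A scatterer is $Y_\alpha=b_Q^\dagger b_e$, where $\alpha=(Q,e)$, $|Q|=3$, and $e$ is a hole or a particle. The terms of $V_0$ have two creators and two annihilators. The coupling $\lambda$ measures the interaction per orbital, so it does not grow when separate fragments are added. The ground-state energy is $E_0$. Throughout, $C$ denotes constants that depend only on $\kappa$.

For a set $X$ write $Y_X=b_X^\dagger$, $\phi_X=Y_X\phi_0$ and $D_X=\sum_{p\in X}\omega_p$. A *gate* is $e^{\vartheta A}$, where $A=Y-Y^\dagger$ for a monomial $Y$ that conserves electron number. For a circuit $U$, put

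$$\bar H=U^\dagger HU,\qquad E=\langle\phi_0|\bar H|\phi_0\rangle,\qquad r_X=\langle\phi_X|\bar H|\phi_0\rangle .$$

The residual $r_X$ is also the coefficient of $Y_X$ in $\bar H$. PQE solves $r_X=0$ for the excitations in the ansatz. A scatterer has no determinant of its own, because $A_\alpha\phi_0=0$.

### B. Repeated Scatterers: Choice of the Ansatz

Let $t_I=-v_I/D_I$, so that $\|t\|_{\rm loc}\le1/4$. Let

$$\chi^X_{\alpha I}=\langle\phi_X|Y_\alpha Y_I|\phi_0\rangle\in\{0,\pm1\}.$$

This is nonzero only if $e\in I$ and $X$ is the disjoint union of $Q$ and $I\setminus e$. An orbital of $X$ lies in $Q$ or in $I$, and $I$ offers four choices of $e$. Hence, for any arrays $u,u'$,

$$\Big\|\Big(\sum_{\alpha,I}|u_\alpha u'_I\chi^X_{\alpha I}|\Big)_X\Big\|_{\rm loc}\le5\|u\|_{\rm loc}\|u'\|_{\rm loc}. \tag{2}$$

The leading triples amplitude of perturbation theory is

$$-\lambda^2\sum_{\alpha,I}\frac{v_\alpha t_I\,\chi^X_{\alpha I}}{D_Q+D_{I\setminus e}} .$$

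One layer of scatterers supplies only a product of a function of $\alpha$ and a function of $I$. The denominator is not such a product, so we expand it in products. This is the Cholesky-type factorization of denominators due to Koch and Sánchez de Merás [12], used here with cyclic dyadic shifts.

Fix an integer $m\ge1$, and set $\ell=1+\lfloor\log_2\kappa\rfloor$ and $L=\ell m$. With $\zeta_q=3\cdot2^{(q-1)\bmod\ell}$ and $\Pi_0=1$, define

$$\Pi_q(z)=\prod_{k\le q}\frac{z-\zeta_k}{z+\zeta_k},\qquad f_q(z)=\frac{\sqrt{2\zeta_q}}{z+\zeta_q}\,\Pi_{q-1}(z).$$

Since $(z+z')f_q(z)f_q(z')=\Pi_{q-1}(z)\Pi_{q-1}(z')-\Pi_q(z)\Pi_q(z')$, summation gives

$$(z+z')\sum_{q=1}^Lf_q(z)f_q(z')=1-\Pi_L(z)\Pi_L(z'). \tag{3}$$

For $z\in[3,3\kappa]$, each cycle of $\ell$ shifts contains one with $\zeta\le z<2\zeta$. That factor of $\Pi$ has modulus at most $1/3$, and the others have modulus at most 1. Using also $z+\zeta\ge2\sqrt{z\zeta}$, we obtain

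$$|\Pi_L(z)|\le3^{-m},\qquad |f_q(z)|\le\frac{a_q}{\sqrt6},\qquad a_q=3^{-\lfloor(q-1)/\ell\rfloor},\qquad\sum_qa_q\le\tfrac32\ell . \tag{4}$$

For each layer $q$ and orbital $e$, define

$$K_{qe}=\prod_{I\ni e}e^{\lambda t_If_q(D_{I\setminus e})A_I},\qquad S_{qe}=\prod_{\alpha=(Q,e)}e^{x_{q\alpha}A_\alpha}.$$

Only terms with $v_I\ne0$ or $v_\alpha\ne0$ are kept. The ansatz is

$$U(\theta,x)=\prod_{\mu}e^{\theta_\mu A_\mu}\;\prod_{q=1}^L\prod_{e=1}^nK_{qe}^{-1}S_{qe}K_{qe}S_{qe}^{-1}, \tag{5}$$

where $\mu$ runs over all singles and doubles. Each product may be taken in any fixed order. The unknowns are $\theta$ and $x$, and the angles in $K_{qe}$ are fixed.

Treating each contracted orbital $e$ separately lets a double excitation carry a weight that excludes $\omega_e$. It costs only a constant factor, because a double contains four orbitals. If $N_D$ and $N_S$ count the nonzero $v_I$ and $v_\alpha$, the circuit adds

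$$L(8N_D+2N_S)=O(n^4L)$$

gates to dUCCSD.

### C. Towards Residue Equations for Repeated Scatterers

Following the idea of Ref. [9], we assign a contracted vector to each parameter $j=(q,\alpha)$:

$$\phi_j=\sum_{I\ni e}t_If_q(D_{I\setminus e})\,Y_\alpha Y_I\phi_0,\qquad B_{Xj}=\langle\phi_X|\phi_j\rangle,\qquad r_j=\langle\phi_j|\bar H|\phi_0\rangle . \tag{6}$$

Copies of a scatterer in different layers thus receive different projections.

These vectors may be linearly dependent, so we stabilize the equations with a level shift $\nu$ and a bound on the amplitudes. Put $w_j=a_q|v_\alpha|$ and

$$\mathcal D=\{(\theta,x):\ \|\theta\|_{\rm loc}\le\lambda,\ \ |x_j|\le\lambda w_j\}.$$

Choose a centre $x^c$ obeying the same bounds as $x$, and let $\eta=1/(2\kappa\ell)$. One iteration is the simultaneous update

$$\theta_\mu\leftarrow\theta_\mu-\frac{r_\mu}{D_\mu},\qquad x_j\leftarrow\operatorname{clip}_j\!\Big[x_j-\eta\Big(\frac{w_jr_j}{\lambda}+\nu(x_j-x_j^c)\Big)\Big], \tag{7}$$

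where $\operatorname{clip}_j$ is the projection onto $[-\lambda w_j,\lambda w_j]$. No overlap matrix is inverted. Two useful centres are $x^c=0$ and the perturbative estimate

$$x^0_{q\alpha}=-\lambda v_\alpha f_q(D_Q),$$

which obeys the bounds by Eq. (4).

To see the structure of these equations, expand $\bar H$ in nested commutators. Count $\lambda V$ and each gate angle as having *degree* one. A commutator of even operators has at most two factors fewer than their product. A term of degree $d$ therefore has at most $2d+2$ factors.

Let $\sigma$ and $k$ be the first-order parts of $S_{qe}$ and $K_{qe}$. The corresponding block of Eq. (5) equals $1+[\sigma,k]$ up to degree three, and $[\sigma,k]\phi_0=\sigma k\phi_0$. At degree two the blocks thus contribute $\lambda D_X(Bx)_X$ to a triples residual. The only other degree-two source of six creators is $[Y_\alpha,Y_I]$, because excitation operators commute with each other. With $v_\mu=t_\mu=0$ for singles, we have

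$$r_\mu=\lambda v_\mu+D_\mu\theta_\mu+h_\mu,\qquad h_\mu=(\text{degree}\ge2), \tag{8}$$

$$r_X=\lambda D_X(Bx)_X+h_X,\qquad h_X=\lambda\sum_{\alpha,I}v_\alpha\theta_I\chi^X_{\alpha I}+(\text{degree}\ge3),\qquad |X|=6. \tag{9}$$

Residuals with $|X|=8$ begin at degree three, and those with $|X|\ge10$ begin at degree four or later.

### D. Size-Independent Control of the Remainders

Our estimates use weighted local norms, in the spirit of Refs. [13,14]. We also need

$$\|z\|_*^2=\inf\Big\{\sum_i z_i^2/u_i:\ u\ge0,\ \|u\|_{\rm loc}\le1\Big\},$$

with the convention $0/0=0$. Joint convexity of $z_i^2/u_i$ makes $\|\cdot\|_*$ a norm. It is monotone in each $|z_i|$, and it dominates $\|\cdot\|_2$ because $u_i\le1$.

**Lemma 1.** *There is an absolute constant $s_0>0$ with the following property. Let $U$ be a product of gates with angles $\vartheta$, and let $O=O_0+O_1$ have no constant term. Suppose that all generators and all monomials of $O$ have at most eight factors, that $\|O_0\|_{\rm loc}\le2\kappa$, and that $\|O_1\|_{\rm loc},\|\vartheta\|_{\rm loc}\le s\le s_0$. Give $O_1$ and each angle degree one. For $1\le d\le4$, the part of $U^\dagger OU$ of degree at least $d$ satisfies:*

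*(i) its local norm is at most $Cs^d$, and its constant term has modulus at most $Cns^d$;*

*(ii) the Jacobian $J$ of its nonconstant coefficients with respect to $\vartheta$ obeys $\|Jz\|_*\le Cs^{d-1}\|z\|_*$.*

*Proof.* Let $M_k$ be the entrywise absolute value of the matrix of $O\mapsto[O,A_k]$ in the monomial basis, and let $T_k$ be the support of gate $k$. The matrix $M_k$ annihilates monomials that miss $T_k$. It maps any other monomial to monomials supported in the union of the two supports, with coefficient sum at most $c=2^{10}$. The Taylor coefficients of $U^\dagger OU$ are dominated in modulus by those of

$$\mathcal M(u,\tau)=\prod_ke^{u_kM_k}\,(|O_0|+\tau|O_1|),$$

where the gates are taken in the order of conjugation. All coefficients of this series are nonnegative. Put $c_1=2^9c$ and $s_0=1/(32c_1)$. We first bound $\mathcal M$ for $u\ge0$, $\|u\|_{\rm loc}\le2s_0$ and $\tau=s_0/s$.

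Give each orbital a weight, initially 2, and give each monomial the product of the weights on its support. At gate $k$, divide the weights on $T_k$ by $1+c_1u_k$. All weights stay above $2e^{-1/16}>1$. The *mass* of a term is its coefficient times its weight.

A monomial meeting $T_k$ loses at least a factor $1+c_1u_k$ in weight. It produces new terms with coefficient sum at most $e^{cu_k}-1\le2cu_k$ times its own coefficient. Each new monomial has at most $2^8$ times its new weight. The total mass therefore never increases, and it stays below $Cn$.

The mass on monomials containing $p$ can increase only at a gate with $p\in T_k$. The increase is at most $8c_1u_kW$, where $W$ is the largest such mass over all orbitals and steps. Hence $W\le C+8c_1\|u\|_{\rm loc}W\le C+W/2$, and so $\|\mathcal M\|_{\rm loc}\le C$.

Differentiating in $u_k$ inserts one factor $M_k$. It acts on mass at most $8W$, and later gates do not increase the resulting mass. Thus $\|\partial_k\mathcal M\|_1\le C$.

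Now take $u=\tau|\vartheta|$. By positivity, the part of degree at least $d$ is dominated by $\tau^{-d}\mathcal M(u,\tau)$, which proves (i). Likewise, column $k$ of $|J|$ is dominated by $\tau^{1-d}\partial_k\mathcal M(u,\tau)$. For $u'\ge0$ with $\|u'\|_{\rm loc}\le1$, positivity also gives

$$\sum_ku'_k\,\partial_k\mathcal M(u,\tau)\le\mathcal M(u+s_0u',\tau)/s_0 .$$

So, with $\beta=Cs^{d-1}$, the columns of $|J|$ sum to at most $\beta$, and $u''=|J|u'/\beta$ has local norm at most 1. By Cauchy–Schwarz,

$$\sum_i\frac{(Jz)_i^2}{u''_i}\le\beta\sum_{i,k}|J_{ik}|\frac{z_k^2}{u'_k}\le\beta^2\sum_k\frac{z_k^2}{u'_k}.$$

Taking the infimum over $u'$ proves (ii). ∎

On $\mathcal D$, Eq. (4) bounds the local norm of all the angles in Eq. (5) by $C\lambda$, whatever the value of $L$. Lemma 1 therefore applies to $\bar H$ with $s=C\lambda$.

## III. Results and Discussions

### A. General Considerations: From Residuals to the Energy

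Temple's inequality, used in Ref. [10], needs a trial energy below the first excited level. This fails for a large system with a fixed error per orbital. We instead bound perturbations relative to $F$, as in stability proofs for gapped fermions [15]. Define

$$\Delta=\sum_{|X|\in\{6,8\}}\frac{r_X^2}{D_X}.$$

**Lemma 2.** *For $\lambda$ below a threshold depending only on $\kappa$, at any point of $\mathcal D$ where the singles and doubles residuals vanish,*

$$|E-\Delta-E_0|\le C(\lambda\Delta+n\lambda^7).$$

*Proof.* Let $Z$ be an even Hermitian operator without constant term, and let $Z_+$ be its pure creation part. Then

$$\pm Z\le(\|Z\|_{\rm loc}+\lambda)F+n\|Z_+\|_{\rm loc}^2/\lambda . \tag{10}$$

To see this, note that in any normalized state a monomial with $A,B\ne\emptyset$ obeys

$$|\langle b_A^\dagger b_B\rangle|\le\sum_{p\in A\cup B}\langle b_p^\dagger b_p\rangle$$

by Cauchy–Schwarz. Also, $Z_+=\sum_pb_p^\dagger Z_p$ with operator norms $\|Z_p\|\le\|Z_+\|_{\rm loc}$. Hence $2|\langle Z_+\rangle|\le\sum_p(\lambda\langle b_p^\dagger b_p\rangle+\|Z_p\|^2/\lambda)$. Since $\omega_p\ge1$, Eq. (10) follows.

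Let $R=\sum_{|X|\in\{6,8\}}r_XY_X$, and take $Z=\bar H-E-F-R-R^\dagger$. Lemma 1 gives $\|R\|_{\rm loc}\le C\lambda^2$, $\|Z\|_{\rm loc}\le C\lambda$ and $\|Z_+\|_{\rm loc}\le C\lambda^4$. Therefore

$$\pm(\bar H-E-F-R-R^\dagger)\le C\lambda F+Cn\lambda^7 . \tag{11}$$

*Lower bound on $E_0$.* Put $R_p=[b_p,\sum_{|X|\in\{6,8\}}(r_X/D_X)Y_X]$. Then $R=\sum_p\omega_pb_p^\dagger R_p$. Expanding $\sum_p\omega_p(\gamma b_p+R_p)^\dagger(\gamma b_p+R_p)\ge0$ gives, for $\gamma>0$,

$$\gamma F+R+R^\dagger\ge-\gamma^{-1}\sum_p\omega_pR_p^\dagger R_p .$$

The sum on the right has constant term $\Delta$. Its other terms come from pairs $X,X'$ that share an orbital, so their local norm is at most $C\|R\|_{\rm loc}^2\le C\lambda^4$. By Eq. (10) they are bounded above by $2\lambda F+Cn\lambda^7$. Choose $\gamma=1-C'\lambda\ge1/2$, with $C'$ large enough to absorb this multiple of $F$ and the one in Eq. (11). Then $E_0\ge E-\Delta/\gamma-Cn\lambda^7$.

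*Upper bound on $E_0$.* Take $\gamma=1+C\lambda$, with $C$ as in Eq. (11). Evaluate $\gamma F+R+R^\dagger$ in the trial state $\prod_Xe^{u_XA_X}\phi_0$, where $u_X=-r_X/(\gamma D_X)$ and $|X|\in\{6,8\}$. Expand in $r$ and $u$.

- Degrees zero and one vanish.
- Degree two equals $\sum_X(\gamma D_Xu_X^2+2r_Xu_X)=-\Delta/\gamma$.
- Degree three vanishes, because no three numbers from $\{\pm6,\pm8\}$ sum to zero.
- The rest is at most $Cn\lambda^8$, by Lemma 1 with $s=C\lambda^2$.

Equation (11) now gives $E_0\le E-\Delta/\gamma+Cn\lambda^7$. ∎

### B. Convergence, Accuracy and Gate Count of the Layered Method

**Theorem 1.** *There are positive constants $\lambda_0,C_0,C$, depending only on $\kappa$, such that the following holds for every $n$ and $m$, every Hamiltonian (1) with $0<\lambda\le\lambda_0$, and every $\nu\in[C_0\lambda^2,1]$.*

*(a) The iteration (7) maps $\mathcal D$ into itself and is a contraction with ratio at most $(1-\eta\nu/2)^{1/2}$ in a suitable norm. It converges from every point of $\mathcal D$ to the unique fixed point in $\mathcal D$.*

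*(b) At the fixed point,*

$$0\le E-E_0\le C\mathcal E,\qquad |E-\Delta-E_0|\le C\lambda\mathcal E,$$

*where*

$$\mathcal E=n\big(\lambda^6+81^{-m}\lambda^4\big)+\nu\lambda^2\sum_j\frac{(x_j^0-x_j^c)^2}{w_j}.$$

*(c) Take $m=\lceil\log_9(1/\lambda)\rceil$, and either $x^c=x^0$ with $\nu=1$, or $x^c=0$ with $\nu=C_0\lambda^2$. Then the circuit has $O\big(n^4(1+\log\kappa)\log(1/\lambda)\big)$ one- and two-body gates, and*

$$0\le E-E_0\le Cn\lambda^6,\qquad|E-\Delta-E_0|\le Cn\lambda^7 .$$

*Proof.* Primes denote values after one iteration.

*Invariance.* Equation (8) gives $\theta'_\mu=\lambda t_\mu-h_\mu/D_\mu$. By Lemma 1,

$$\|\theta'-\lambda t\|_{\rm loc}\le C\lambda^2 . \tag{12}$$

Hence $\|\theta'\|_{\rm loc}\le\lambda$ for small $\lambda$. The bounds on $x'$ hold by construction.

*Rescaling.* Regard $w$ and $D$ as diagonal matrices, with $D$ restricted to triples. Put

$$y=w^{-1/2}x,\qquad G=D^{1/2}Bw^{1/2},\qquad g=D^{-1/2}(h_X)_{|X|=6}/\lambda .$$

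By Eq. (9), the update of $x$ becomes

$$y'=\operatorname{clip}\big[y-\eta\big(G^T(Gy+g)+\nu(y-y^c)\big)\big]. \tag{13}$$

Equations (2) and (4) give

$$\sum_X|B_{Xj}|\le\frac1{4\sqrt6},\qquad\sum_j|B_{Xj}|w_j\le\frac{15\ell}{8\sqrt6}.$$

Since $D_X\le6\kappa$, the Schur test yields $\|G\|^2\le\kappa\ell$. Thus $\eta(\|G\|^2+\nu)\le1$.

*Contraction.* Let $\delta$ denote the difference between values at two points of the convex set $\mathcal D$. Each $x_j$ enters two gates, and $\|w\|_{\rm loc}\le C$. The change in the scatterer angles therefore has $*$-norm at most $C\|\delta y\|_2$.

Apply Lemma 1(ii) along the segment between the two points. Use $d=2$ for $h_\mu$ and for the dependence of $h_X$ on $\theta$. Use $d=3$ for the dependence of $h_X$ on $x$, which is permitted because the degree-two term of $h_X$ does not contain $x$. For some constant $C_1$ this gives

$$\|\delta\theta'\|_*^2\le C_1\lambda^2\big(\|\delta\theta\|_*^2+\|\delta y\|_2^2\big),\qquad\|\delta g\|_2^2\le C_1\big(\|\delta\theta\|_*^2+\lambda^2\|\delta y\|_2^2\big).$$

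Let $\tilde G$ be $G$ stacked above $\sqrt\nu$ times the identity, and put $\xi=\tilde G\delta y+(\delta g,0)$. Clipping is nonexpansive and $\eta\|\tilde G\|^2\le1$, so

$$\begin{aligned}\|\delta y'\|_2^2&\le\|\delta y-\eta\tilde G^T\xi\|_2^2\le\|\delta y\|_2^2-2\eta\langle\tilde G\delta y,\xi\rangle+\eta\|\xi\|_2^2\\&=\|\delta y\|_2^2-\eta\|\tilde G\delta y\|_2^2+\eta\|\delta g\|_2^2\le(1-\eta\nu)\|\delta y\|_2^2+\|\delta g\|_2^2 .\end{aligned}$$

Combining these estimates,

$$4C_1\|\delta\theta'\|_*^2+\|\delta y'\|_2^2\le(C_1+4C_1^2\lambda^2)\|\delta\theta\|_*^2+\big(1-\eta\nu+(C_1+4C_1^2)\lambda^2\big)\|\delta y\|_2^2 .$$

Choose $C_0=2(C_1+4C_1^2)/\eta$, and take $\lambda_0$ so small that $4C_1\lambda_0^2\le1$ and $C_0\lambda_0^2\le1$. The right side is then at most

$$(1-\eta\nu/2)\big(4C_1\|\delta\theta\|_*^2+\|\delta y\|_2^2\big).$$

Banach's fixed-point theorem proves (a).

*Accuracy.* At the fixed point $r_\mu=0$. Freeze $g$ at its value there. Equation (13) is then the optimality condition for minimizing the convex function $\|Gy+g\|_2^2+\nu\|y-y^c\|_2^2$ over the allowed box. Comparing with $y^0=w^{-1/2}x^0$ gives

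$$\sum_{|X|=6}\frac{r_X^2}{D_X}\le\sum_{|X|=6}\frac{\big(\lambda D_X(Bx^0)_X+h_X\big)^2}{D_X}+\nu\lambda^2\|y^0-y^c\|_2^2 . \tag{14}$$

Whenever $\chi^X_{\alpha I}\neq0$ we have $D_X=D_Q+D_{I\setminus e}$, so Eq. (3) gives

$$\lambda D_X(Bx^0)_X=-\lambda^2\sum_{\alpha,I}v_\alpha t_I\chi^X_{\alpha I}\big[1-\Pi_L(D_Q)\Pi_L(D_{I\setminus e})\big].$$

By Eqs. (2), (9), (12) and Lemma 1,

$$h_X=\lambda^2\sum_{\alpha,I}v_\alpha t_I\chi^X_{\alpha I}$$

up to an array of local norm at most $C\lambda^3$. The leading terms cancel. By Eqs. (2) and (4), the array $\lambda D_X(Bx^0)_X+h_X$ has local norm at most $C(9^{-m}\lambda^2+\lambda^3)$. The right side of Eq. (14) is therefore at most $C\mathcal E$.

The quadruples residuals have local norm at most $C\lambda^3$, so they add at most $Cn\lambda^6$. Hence $\Delta\le C\mathcal E$. Lemma 2 and the variational principle prove (b).

For (c), note that $81^{-m}\le\lambda^2$ and $\sum_j(x^0_j)^2/w_j\le\lambda^2\sum_jw_j\le Cn\lambda^2$. ∎

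With the first choice in (c), the convergence rate depends only on $\kappa$. The second converges more slowly, but it needs no estimate of the scatterer amplitudes: the projective equations find them starting from zero.

The dUCCSDT ansatz omits connected quadruples, which enter the energy at sixth order [11]. LGPQE thus reaches the same order with a variational energy. The estimate $E-\Delta$, a correction of the moments type [4], goes one order further.

### C. Limits of Single-Use Scatterers: Why Repetition Is Necessary

Call a stretch of a circuit that contains no double excitation a *pass*.

**Theorem 2.** *Let $M\ge1$ and $N=M+1$. There is a Hamiltonian (1) with $\kappa=2$ and $n=6N+1$ for which the following holds. Take any fixed sequence of one- and two-body gates with angles $O(\lambda)$, in which each double excitation absent from $V$ occurs at most once. Suppose that either*

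*(a) all scatterers lie in at most $M$ passes, or those annihilating any given orbital do; or*

*(b) $M=1$ and no generator is repeated.*

*Then*

$$\liminf_{\lambda\to0}\frac{E-E_0}{\lambda^4}\ge\big(112\,N^3\,500^N\big)^{-2}.$$

*Proof.* Take a particle orbital $e$ with $\omega_e=1$, and disjoint three-element sets $P_k,Q_k$ for $k=1,\dots,N$. Each $P_k$ has two holes and a particle, and each $Q_k$ has two particles and a hole. Their orbitals have energy $1+k/N$, so $D_{P_k}=D_{Q_k}=z_k:=3(1+k/N)$. With $I_k=P_k\cup\{e\}$ and $\alpha_k=(Q_k,e)$, set

$$V=\frac1{4N}\sum_k\big(Y_{I_k}+Y_{\alpha_k}+\text{h.c.}\big).$$

By second-order perturbation theory, the normalized ground state $\psi$ has coefficient $\lambda^2T_{ik}+O(\lambda^3)$ on the determinant $\phi_{ik}=Y_{\alpha_i}Y_{I_k}\phi_0$, where

$$T_{ik}=\frac{1}{16N^2(1+z_k)(z_i+z_k)} .$$

The gap of $H$ is at least $2-O(\lambda)$. For small $\lambda$ and a suitable sign of $\psi$, this gives $E-E_0\ge\|U\phi_0-\psi\|^2$. It suffices to consider sequences $\lambda\to0$ along which $(E-E_0)/\lambda^4$ is bounded, and then $\|U\phi_0-\psi\|=O(\lambda^2)$. Comparing first-order terms shows that the angles of any one single excitation sum to $O(\lambda^2)$. It also shows that each double absent from $V$ has angle $O(\lambda^2)$.

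At second order, a triple arises from a single and a double, or from a scatterer acting after a double. The first mechanism yields products of summed angles, which are $O(\lambda^3)$. In the second, only the doubles $I_k$ contribute at order $\lambda^2$. Since $\phi_{ik}$ does not contain $e$, it can be reached only by $I_k$ followed by $\alpha_i$.

In case (a), each pass therefore contributes a matrix of rank at most one to the coefficients of the $\phi_{ik}$. Its factors are the summed angles of $\alpha_i$ within the pass and of $I_k$ before it. Up to $O(\lambda^3)$, the coefficient matrix has rank at most $N-1$. Its distance from $\lambda^2T$ is at least $\lambda^2\sigma_{\min}(T)-O(\lambda^3)$.

The matrix $\mathcal C_{ik}=1/(z_i+z_k)$ is positive definite, and Cauchy's determinant formula gives

$$(\mathcal C^{-1})_{kk}=2z_k\prod_{i\ne k}\Big(\frac{z_i+z_k}{z_i-z_k}\Big)^2\le12\Big(\frac{(4N)^{N-1}}{(k-1)!\,(N-k)!}\Big)^2\le12\big(8^{N-1}\exp N\big)^2\le500^N .$$

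Thus $\sigma_{\min}(\mathcal C)\ge1/\operatorname{tr}\mathcal C^{-1}\ge1/(N\,500^N)$. Since $1+z_k\le7$, we get $\sigma_{\min}(T)\ge1/(112N^3500^N)$, which proves case (a).

In case (b), if every $\alpha_i$ follows every $I_k$, the coefficient matrix has rank at most one and the same argument applies. Otherwise one of its entries vanishes at order $\lambda^2$. Every entry of $T$ is at least $1/(12\cdot112N^2)$, which gives a larger error. ∎

With $M=1$, the theorem covers the ansatz of Ref. [9] and the interleaved single-use orderings discussed there. On this 13-orbital model they have a fourth-order error on every branch of solutions with angles $O(\lambda)$, whether the angles are found projectively or variationally. This does not conflict with good numerical results on particular molecules, where the fourth-order coefficient may be small.

Our ansatz satisfies condition (a) with $M=2L$. For $\kappa=2$ and $x^c=x^0$, Theorem 1 bounds its fourth-order coefficient by $Cn\,9^{-L}$. Theorem 2 gives a model with $n=O(L)$ on which that coefficient is at least $\exp(-O(L))$. Within this class of circuits, a worst-case coefficient $\varepsilon$ per orbital therefore requires, and is achieved by, $\Theta(\log(1/\varepsilon))$ layers.

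### D. Measurement of the Residuals: Two Energies per Scatterer

Reference [9] evaluates a contracted residual one triple at a time. The sum can instead be formed coherently.

Fix $j=(q,\alpha)$ with $\phi_j\ne0$, and keep the doubles $I\ni e$ with $Y_\alpha\phi_I\ne0$. They give distinct triples, so the numbers $c_I=t_If_q(D_{I\setminus e})/\|\phi_j\|$ form a unit vector. These doubles share $e$, so $A_I\phi_{I'}=0$ for $I'\ne I$. Each gate $e^{\vartheta A_I}$ is thus a plane rotation of $\phi_0$ and $\phi_I$ that fixes the other $\phi_{I'}$. A sequence of $O(n^3)$ such gates prepares

$$\Big(\phi_0\pm\sum_Ic_I\phi_I\Big)\Big/\sqrt2 .$$

For these $I$ we have $Y_\alpha^\dagger\phi_I=0$, and hence $A_\alpha\phi_I=Y_\alpha\phi_I$ and $A_\alpha^2\phi_I=-\phi_I$. The gate $e^{\pi A_\alpha/2}$ therefore fixes $\phi_0$ and sends $\phi_I$ to $Y_\alpha\phi_I$. It produces $\Omega_\pm=(\phi_0\pm\phi_j/\|\phi_j\|)/\sqrt2$, and

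$$r_j=\tfrac12\|\phi_j\|\big(\langle\Omega_+|\bar H|\Omega_+\rangle-\langle\Omega_-|\bar H|\Omega_-\rangle\big). \tag{15}$$

An iteration needs $O(n^4L)$ energies and no ancilla. With weights $\theta_I$, Eq. (15) also applies to the original GPQE, and reduces its count from $O(n^6)$ to $O(n^4)$.

The correction $\Delta$ is evaluated once, but it involves $O(n^8)$ residuals. They can share measurement records through the interference readout of Lin and Chen [16], at the price of one ancilla and twice the depth.

Write the nonconstant part of the Jordan–Wigner Hamiltonian as $\sum_Ph_PP$, and let $\Lambda=\sum_P|h_P|$. Draw $P$ with probability $|h_P|/\Lambda$, and prepare $(|0\rangle\phi_0+|1\rangle U^\dagger PU\phi_0)/\sqrt2$. Only $P$ has to be controlled. Measure every qubit in the Pauli-$x$ basis.

The parity of the ancilla and the qubits in $X$ has mean $\pm\langle\phi_X|U^\dagger PU|\phi_0\rangle$, with a known sign. Each shot thus gives an unbiased estimate of every $r_X$, bounded by $\Lambda$. By Hoeffding's inequality, $O(\Lambda^2\epsilon^{-2}\log n)$ shots determine all these residuals to additive error $\epsilon$ with high probability.

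## IV. Conclusions and Future Outlook

We have extended GPQE to an ansatz with repeated scatterers and given it convergence and accuracy guarantees that are uniform in system size. Single-use scatterers with small angles leave a fourth-order error in the worst case. Logarithmically many layers remove it and reach the order of dUCCSDT with $O(n^4\log(1/\lambda))$ gates in place of $O(n^6)$. A noniterative correction gains one more order.

These are weak-coupling statements, and they assume exact residuals. The threshold $\lambda_0$ has not been optimized and lies far below molecular couplings. The circuit is longer than that of Ref. [9], and its advantage over explicit triples is asymptotic in $n$. We make no claim about stretched bonds or hardware noise. Numerical tests in those regimes, and an extension of the layered construction to connected quadruples, are the natural next steps.
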